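\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GGC}{\operatorname{GGC}}
\newcommand{\DGC}{\operatorname{DGC}}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\mathop{}\!\mathrm d}

\title{Joint infinite divisibility of products of\\ generalized gamma convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

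\begin{document}
\maketitle

\begin{abstract}
In 1977, Thorin introduced generalized gamma convolutions (GGCs) to prove that the Pareto and lognormal distributions are infinitely divisible. The closure theorems for products and powers that followed concern one random variable at a time. We prove a joint statement: if a nonnegative vector is multiplied by finitely many matrices with independent GGC entries, then every two-dimensional linear image of the result is infinitely divisible. Dimension two is optimal. In particular, a bivariate lognormal law with equal logarithmic variances is infinitely divisible if and only if its correlation is nonnegative. The proof represents joint Laplace transforms as limits of powers of determinants of noncommuting positive matrices, and then applies Hein\"avaara's refinement of the Bessis--Moussa--Villani theorem. The same representation extends power closure to sums of $q$-th powers of dependent variables, in the sharp range $1\le q\le2$.
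\end{abstract}

\section{Introduction}
\label{sec:introduction}

The subject of this paper is the joint law of random variables that are built from independent generalized gamma convolutions by sums and products.
We start from the one-dimensional class of \cite[Section~3.1]{Bondesson1992}.

\begin{definition}[Generalized gamma convolutions]
\label{def:ggc}
The class $\GGC$ is the smallest class of probability laws on $[0,\infty)$ that contains the gamma laws and is closed under convolution and weak limits.
A random variable with such a law is called a GGC.
\end{definition}

Every GGC is infinitely divisible, and Thorin used this fact to settle the cases of the Pareto and lognormal laws \cite{Thorin1977a,Thorin1977b}.
Bondesson proved that a product of independent GGCs is a GGC, and conjectured the same for powers $X^q$ with $q\ge1$ \cite[Theorem~1 and Conjecture~1]{Bondesson2015}.
Proofs of the conjecture have been proposed by Sj\"odin \cite{Sjodin2026} and by Wang and Yin \cite{WangYin2026}.
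Kloster has obtained a product theorem for Thorin's class on the real line \cite{Kloster2026}.

All these results are one-dimensional.
If $X_0,X_1,X_2$ are independent GGCs, they show that $X_0X_1$ and $X_0X_2$ are infinitely divisible, but they do not decide whether the pair is.
The multivariate Thorin class of \cite{BMS2006,Bondesson2009} does not answer this question, because the pair can fail to belong to it even when all three factors are gamma variables (Proposition~\ref{prop:three}).
As far as we know, the question has been open already for lognormal factors, where it is the bivariate form of Thorin's problem.

We show that the answer is affirmative, for sums and products of any depth.

\begin{theorem}[Joint divisibility]
\label{thm:main}
Let $M_1,\ldots,M_k$ be random matrices of compatible sizes, all of whose entries are mutually independent GGCs.
Let $v$ be a deterministic vector with nonnegative entries, and put $Y=M_k\cdots M_1v\in\R^n$.
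Then, for every real $2\times n$ matrix $T$, the vector $TY$ is infinitely divisible in $\R^2$.
In particular, $(X_0X_1,X_0X_2)$ is infinitely divisible whenever $X_0,X_1,X_2$ are independent GGCs.
The corresponding assertion for $3\times n$ matrices is false.
\end{theorem}

Nonnegative constants, including zero, are GGCs and may be used as entries.
The theorem therefore covers any two partition functions of a directed polymer that have the same starting point, when the weights are independent GGCs.
Taking Riemann sums, it covers the pair $(e^{B_t},\int_0^te^{B_u}\dd u)$ for a Brownian motion $B$ with drift.
An inverse gamma factor $X_0$ and exponential factors $X_1,X_2$ give Mardia's bivariate Pareto law \cite{Mardia1962}, up to an affine map.
For lognormal laws we also obtain a converse.

\begin{theorem}[The bivariate lognormal law]
\label{thm:lognormal}
Let $(Z_1,Z_2)$ be a Gaussian vector with covariance matrix $C$.
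The vector $(e^{tZ_1},e^{tZ_2})$ is infinitely divisible for every $t>0$ if and only if
\begin{equation}
 0\le C_{12}\le\min\{C_{11},C_{22}\}.
 \label{eq:covariance-condition}
\end{equation}
If $C_{11}=C_{22}$, then $(e^{Z_1},e^{Z_2})$ is infinitely divisible if and only if $C_{12}\ge0$.
\end{theorem}

Both theorems come from a description of joint Laplace transforms.
Write $\Psi_Y(s)=-\log\E e^{-s\cdot Y}$ for the Laplace exponent of a random vector $Y$ in $\R_+^n=[0,\infty)^n$.

\begin{definition}[Determinantal gamma convolutions]
\label{def:dgc}
An \emph{elementary exponent} is a function
\begin{equation}
 \Psi(s)=c\log\det(I+s_1A_1+\cdots+s_nA_n),\qquad s\in\R_+^n,
 \label{eq:elementary}
\end{equation}
where $c>0$ and the $A_l$ are positive semidefinite matrices of a common, arbitrary size.
Let $\D_n$ be the closure of the set of elementary exponents under locally uniform convergence on $\R_+^n$.
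We write $Y\in\DGC_n$ if $\Psi_Y\in\D_n$.
\end{definition}

For $n=1$ this is the class $\GGC$.
Commuting matrices produce the usual multivariate Thorin class on $\R_+^n$.
Once the matrices are allowed not to commute, the class becomes stable under products.

\begin{theorem}[Determinantal closure]
\label{thm:closure}
Let $Y\in\DGC_n$, and let $M$ be an $r\times n$ matrix of independent GGCs that is independent of $Y$.
Then $MY\in\DGC_r$.
\end{theorem}

This also leads to a power theorem for dependent variables.

\begin{theorem}[Power sums]
\label{thm:powers}
If $Y\in\DGC_n$ and $1\le q\le2$, then $Y_1^q+\cdots+Y_n^q$ is a GGC.
For every $q>2$ the conclusion fails for some $Y\in\DGC_2$.
\end{theorem}

Iterating the case $n=1$ gives Bondesson's conjecture for every $q\ge1$, by an argument that does not rely on \cite{Sjodin2026,WangYin2026}.
Since the squares of a centered Gaussian vector $\phi$ form a vector in $\DGC_n$, the theorem also shows that $\sum_l|\phi_l|^p$ is a GGC for $2\le p\le4$, whatever the covariance.

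The proof of Theorem~\ref{thm:closure} has to turn an average of $\det^{-c}$ over a gamma variable into a limit of single determinants.
We increase the shape of that gamma variable in small steps.
One step is imitated by placing many copies of the current matrices on different factors of a tensor product and coupling them through a positive semidefinite perturbation.
The perturbation does not depend on the Laplace variables, so the new determinant again has the form \eqref{eq:elementary}.
The idea of using an Euler scheme that never leaves the cone of admissible exponents is taken from Wang and Yin \cite{WangYin2026}, whose scheme moves the Thorin measure on the line.
Our step combines the determinant identity behind the rank-one updates of Marchenko and Pastur \cite{MP1967} with the standard approximation of a gamma process by finitely many independent atoms \cite{IZ2002}.

It then remains to pass from determinants to L\'evy measures.
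For two matrices, the positivity that is needed is the Bessis--Moussa--Villani (BMV) conjecture, proved by Stahl \cite{Stahl2013} and refined by Hein\"avaara \cite{Heinavaara2025}.
This is where the restriction to dimension two enters.

Section~\ref{sec:preliminaries} contains the facts that we quote and the elementary properties of $\D_n$.
The matrix step is constructed in Section~\ref{sec:step}, and Section~\ref{sec:evolution} proves its convergence and Theorem~\ref{thm:closure}.
Theorems~\ref{thm:main}, \ref{thm:lognormal} and~\ref{thm:powers} are deduced in Sections~\ref{sec:main-proof}, \ref{sec:lognormal} and~\ref{sec:powers}.
The counterexamples are in Appendix~\ref{sec:sharpness}.

\paragraph{Notation.}
Matrices in \eqref{eq:elementary} are real and symmetric, and $\|\cdot\|$ is the operator norm.
The symbol $\gamma_\alpha$ stands for a gamma variable with shape $\alpha$ and rate one, with $\gamma_0=0$.
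We write $\C^+$ for the open upper half-plane, and $e_1$ for the first coordinate vector.
Complex logarithms and powers are principal unless an argument is specified; for a determinant they are taken eigenvalue by eigenvalue.

\paragraph{Status of this manuscript.}
The paper was written by an AI system and has not been refereed.
When $C_{12}>\min\{C_{11},C_{22}\}$, we prove that $(e^{tZ_1},e^{tZ_2})$ is not infinitely divisible for small $t$, and we do not decide what happens for large $t$.
We also leave open the classification of infinitely divisible lognormal vectors in three or more dimensions.

\section{Preliminaries}
\label{sec:preliminaries}

This section records the classical descriptions of Thorin's classes, the formal properties of the cone $\D_n$, and the trace theorem that will supply L\'evy measures.

\subsection{Infinite divisibility and Thorin's classes}

Infinitely divisible laws are closed under weak limits.
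A vector in $\R_+^n$ is infinitely divisible exactly when its Laplace exponent has the form
\begin{equation}
 \Psi(s)=d\cdot s+\int_{\R_+^n}(1-e^{-s\cdot x})\,\nu(\dd x),
 \label{eq:levy}
\end{equation}
with $d\in\R_+^n$ and a positive measure $\nu$ that integrates $\min\{1,|x|\}$; see \cite{Sato1999}.

A nonnegative variable $V$ is a GGC if and only if $\Psi_V'$ is a Stieltjes function.
A function $S:(0,\infty)\to[0,\infty)$ is a Stieltjes function if and only if $gS(g)$ extends holomorphically to $\C\setminus(-\infty,0]$ with nonnegative imaginary part on $\C^+$.
Finite pointwise limits of Stieltjes functions are Stieltjes functions.
For these facts see \cite[Section~3.1]{Bondesson1992} and \cite[Theorems~2.2, 6.2 and~8.2]{SSV2010}.
The drift of a GGC is its left extremity, so $V-a$ is a GGC whenever $V$ is a GGC and $V\ge a\ge0$.

Thorin's class $\mathcal T(\R)$ is the weak closure of the laws of real linear combinations of independent gamma variables \cite{Thorin1978}, \cite[Chapter~7]{Bondesson1992}.
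By Thorin's representation, if $S$ has a law in $\mathcal T(\R)$, then there is a holomorphic function $K$ on $\C^+$ such that
\begin{equation}
 \E e^{-i\xi S}=e^{K(i\xi)}\quad(\xi>0),\qquad
 K'(z)=a+bz+\int_\R\Bigl(\frac{x}{1+x^2}-\frac1{x+z}\Bigr)U(\dd x).
 \label{eq:thorin-line}
\end{equation}
Here $a\in\R$, $b\ge0$, and $U$ is a positive measure that integrates $(1+x^2)^{-1}$.
In particular $\operatorname{Im}K'\ge0$ on $\C^+$.

\subsection{The determinantal cone}

For $n\ge3$ an elementary exponent need not be the Laplace exponent of a random vector.
We therefore work with the cone $\D_n$ of functions, and return to random vectors afterwards.

\begin{lemma}[Formal properties]
\label{lem:cone}
The set $\D_n$ is a convex cone, and it contains every continuous function that is a pointwise limit of a sequence in $\D_n$.
If $A_1,\ldots,A_n$ are random positive semidefinite matrices of a fixed size with integrable norms, then
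\[
 s\longmapsto\E\log\det\Bigl(I+\sum_ls_lA_l\Bigr)
\]
belongs to $\D_n$.
The classes $\DGC_n$ are stable under weak limits, under linear maps with nonnegative coefficients, and under concatenation of independent vectors.
They contain the constant vectors in $\R_+^n$ and the vectors $(\phi_1^2,\ldots,\phi_n^2)$ with $\phi$ centered Gaussian.
Moreover, $\DGC_1=\GGC$.
\end{lemma}

\begin{proof}
If the constants $c$ of two elementary exponents have a rational ratio, their sum is elementary, as one sees by taking direct sums of copies of the matrices.
Rational approximation and passage to the closure show that $\D_n$ is a convex cone.

Members of $\D_n$ are nondecreasing in each variable.
If a sequence of such functions converges at all rational points to a continuous function, comparison with the vertices of a fine grid shows that the convergence is locally uniform.
This gives the assertion about pointwise limits, and hence stability under weak limits.
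It also gives the assertion about expectations: apply the strong law of large numbers at the rational points to independent copies of $(A_1,\ldots,A_n)$.

A linear map with nonnegative coefficients replaces the $A_l$ by nonnegative combinations of them.
Concatenating independent vectors adds their exponents.
Constants are obtained from $d\cdot s=\lim_{c\to\infty}c\log(1+d\cdot s/c)$.
If $\phi$ has covariance $\Sigma$, its vector of squares has exponent $\frac12\log\det(I+2\Sigma^{1/2}\diag(s)\Sigma^{1/2})$.
Finally, for $n=1$, diagonalization shows that finite sums of elementary exponents are exactly the exponents of finite sums of independent gamma variables, the empty sum included.
\end{proof}

An exponential tilt transfers the representation to characteristic functions.

\begin{lemma}[Tilted characteristic functions]
\label{lem:tilt}
Let $Y\in\DGC_n$ and $\varepsilon>0$.
Let $Y^\varepsilon$ have the law of $Y$ reweighted by $e^{-\varepsilon(Y_1+\cdots+Y_n)}$ and normalized.
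There are constants $c_k>0$ and symmetric matrices $H_{l,k}$ such that
\begin{equation}
 \E e^{i\xi\cdot Y^\varepsilon}
 =\lim_{k\to\infty}\det\Bigl(I-i\sum_l\xi_lH_{l,k}\Bigr)^{-c_k},\qquad \xi\in\R^n.
 \label{eq:tilt}
\end{equation}
Consequently, every real linear combination of the coordinates of $Y$ has a law in $\mathcal T(\R)$.
\end{lemma}

\begin{proof}
Choose functions $L_k(s)=\det(I+\sum_ls_lA_{l,k})^{-c_k}$ that converge to $L(s)=\E e^{-s\cdot Y}$ on $\R_+^n$.
If all $s_l$ have positive real part, the eigenvalues of $I+\sum_ls_lA_{l,k}$ have real part at least one.
Thus $L_k$ is holomorphic and bounded by one on this domain, and Vitali's theorem gives $L_k\to L$ there.
Put
\[
 N_k=I+\varepsilon\sum_lA_{l,k},\qquad H_{l,k}=N_k^{-1/2}A_{l,k}N_k^{-1/2}.
\]
With $\mathbf 1=(1,\ldots,1)$, the $k$-th term in \eqref{eq:tilt} equals $L_k(\varepsilon\mathbf 1-i\xi)/L_k(\varepsilon\mathbf 1)$.
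The branches agree because both sides are continuous in $\xi$ and equal one at $\xi=0$.
This proves \eqref{eq:tilt}.

On a line through the origin, the $k$-th term is the characteristic function of a real linear combination of independent gamma variables.
Hence $\xi\cdot Y^\varepsilon$ has a law in $\mathcal T(\R)$, and we may let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Tracial joint spectral measures}

We use the following theorem of Hein\"avaara \cite{Heinavaara2025}.
For Hermitian matrices $A,B$ of the same size, there is a positive measure $\mu$ on $\R^2$ such that
\begin{equation}
 \tr(\mathcal Hf)(xA+yB)=\int_{\R^2}f(ax+by)\,\mu(\dd a,\dd b),
 \qquad
 \mathcal Hf(u)=\int_0^1f(ut)\,\frac{1-t}{t}\,\dd t.
 \label{eq:heinavaara}
\end{equation}
The identity holds for all $x,y\in\R$ and every measurable $f$ such that $f(t)/t$ is locally integrable on $\R$.

\begin{lemma}[Two matrices]
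\label{lem:two-matrices}
For symmetric matrices $A,B$ and $c>0$, the function
\[
 (x,y)\longmapsto\det\bigl(I-i(xA+yB)\bigr)^{-c}
\]
is the characteristic function of an infinitely divisible law on $\R^2$.
\end{lemma}

\begin{proof}
Taking $f(u)=|u|$ in \eqref{eq:heinavaara} shows that $\mu$ integrates $|a|+|b|$.
Next take
\[
 f(u)=1-(1-iu)^{-2}=\E\bigl(1-e^{iu\gamma_2}\bigr),
\]
treating its real and imaginary parts separately.
The operator $\mathcal H$ divides $u^k$ by $k(k+1)$, and $f(u)=-\sum_{k\ge1}(k+1)(iu)^k$ near zero.
Therefore $\mathcal Hf(u)=\log(1-iu)$ near zero, and on all of $\R$ by analyticity.
We obtain
\[
 \log\det\bigl(I-i(xA+yB)\bigr)
 =\int_{\R^2}\E\bigl(1-e^{i\gamma_2(ax+by)}\bigr)\,\mu(\dd a,\dd b).
\]
This is a L\'evy--Khintchine formula.
Its L\'evy measure is the mixture under $\mu$ of the laws of $(\gamma_2a,\gamma_2b)$, with the origin removed, and it has a finite first moment.
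\end{proof}

For $c=1/2$ the lemma concerns pairs of Gaussian quadratic forms, whose divisibility was studied in \cite{BPR2020}.

\section{A positive step on matrices}
\label{sec:step}

Fix an elementary exponent \eqref{eq:elementary} with matrices of size $m_0$, and put $\beta=cm_0$.
Our goal is to show that
\begin{equation}
 (s_0,s)\longmapsto-\log\E\exp\{-\Psi(s+\gamma_\alpha s_0e_1)\}
 \label{eq:target}
\end{equation}
belongs to $\D_{n+1}$.
If $\Psi=\Psi_Y$, this is the exponent of $(\gamma_\alpha Y_1,Y_1,\ldots,Y_n)$, with $\gamma_\alpha$ independent of $Y$.
Here we construct the matrices that will approximate it.

\subsection{A tensor identity}

Let $m,J\ge1$ and $\mathcal E=(\R^m)^{\otimes J}$.
For an $m\times m$ matrix $X$, let $X^{[j]}$ be the operator on $\mathcal E$ that acts as $X$ on the $j$-th factor and as the identity on the others.

\begin{lemma}[Coupling independent copies]
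\label{lem:tensor}
For $1\le j\le J$, let $N_j$ be positive definite and $Q_j$ positive semidefinite, both of size $m$, and let $w_j\ge0$.
Let $\theta_{j,1},\ldots,\theta_{j,m}$ be the eigenvalues of $Q_j^{1/2}N_j^{-1}Q_j^{1/2}$.
Define operators $N:\mathcal E^{\oplus J}\to\mathcal E^{\oplus J}$ and $V:\mathcal E\to\mathcal E^{\oplus J}$ by
\begin{equation}
 N=\diag\bigl(N_1^{[1]},\ldots,N_J^{[J]}\bigr),\qquad
 Vx=\Bigl(\sqrt{w_j}\,(Q_j^{1/2})^{[j]}x\Bigr)_{1\le j\le J}.
 \label{eq:coupling}
\end{equation}
Then, for every $u\ge0$,
\begin{equation}
 \frac{\log\det(N+uVV^{\mathsf T})}{Jm^J}
 =\frac1J\sum_{j=1}^J\frac{\log\det N_j}{m}
 +\frac1{Jm^J}\sum_{i_1,\ldots,i_J=1}^m
   \log\Bigl(1+u\sum_{j=1}^Jw_j\theta_{j,i_j}\Bigr).
 \label{eq:tensor}
\end{equation}
\end{lemma}

\begin{proof}
Sylvester's identity gives $\det(N+uVV^{\mathsf T})=\det N\,\det(I+uV^{\mathsf T}N^{-1}V)$.
The first factor is $\prod_j(\det N_j)^{m^{J-1}}$.
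In the second,
\[
 V^{\mathsf T}N^{-1}V=\sum_{j=1}^Jw_j\bigl(Q_j^{1/2}N_j^{-1}Q_j^{1/2}\bigr)^{[j]}.
\]
The summands act on different tensor factors.
Tensor products of their eigenvectors therefore form an eigenbasis, with eigenvalues $\sum_jw_j\theta_{j,i_j}$.
\end{proof}

The operator $V$ does not involve the $N_j$.
This will keep our matrices linear in the Laplace variables, although the eigenvalues $\theta_{j,i}$ depend on those variables nonlinearly.

\subsection{The random matrix recursion}

Fix an integer $J\ge1$, and set $h=\beta/J$.
We define random tuples $(A_0^{(k)},\ldots,A_n^{(k)})$ of positive semidefinite matrices of size $m_k$, where $m_{k+1}=Jm_k^J$.
The initial tuple is $(0,A_1,\ldots,A_n)$.

To pass from stage $k$ to stage $k+1$, take $J$ independent copies $(A_{0,j},\ldots,A_{n,j})$, $1\le j\le J$, of the current tuple.
Independently of them, take $J$ independent copies $w_1,\ldots,w_J$ of $\gamma_h$.
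Form $V$ as in \eqref{eq:coupling} with $Q_j=A_{1,j}$, and put
\begin{equation}
 \begin{aligned}
 A_l^{(k+1)}&=\diag\bigl(A_{l,1}^{[1]},\ldots,A_{l,J}^{[J]}\bigr),\qquad 1\le l\le n,\\
 A_0^{(k+1)}&=\diag\bigl(A_{0,1}^{[1]},\ldots,A_{0,J}^{[J]}\bigr)+VV^{\mathsf T}.
 \end{aligned}
 \label{eq:recursion}
\end{equation}
For $l\ge1$ we have $\|A_l^{(k)}\|=\|A_l\|$ at every stage.
Also $\|VV^{\mathsf T}\|\le\|A_1\|\sum_jw_j$, so $\|A_0^{(k)}\|$ is integrable by induction.
By Lemma~\ref{lem:cone}, the functions
\begin{equation}
 \Psi_k(s_0,s)=\frac\beta{m_k}\,\E\log\det N^{(k)},\qquad
 N^{(k)}=I+\sum_{l=0}^ns_lA_l^{(k)},
 \label{eq:psi-k}
\end{equation}
all belong to $\D_{n+1}$, and $\Psi_0(s_0,s)=\Psi(s)$.

The next lemma expresses a translation of $s$ and a step of the recursion through the same bounded random variable.

\begin{lemma}[The two increments]
\label{lem:increments}
Fix $k\ge0$ and $(s_0,s)\in\R_+^{n+1}$, and put $\Lambda=s_0\|A_1\|$.
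There is a random variable $\lambda$ with values in $[0,\Lambda]$ such that
\begin{align}
 \Psi_k(s_0,s+xs_0e_1)-\Psi_k(s_0,s)&=\beta\,\E\log(1+x\lambda),\qquad x\ge0,
 \label{eq:shift}\\
 \Psi_{k+1}(s_0,s)-\Psi_k(s_0,s)&=h\,\E\log\Bigl(1+\sum_{j=1}^Jw_j\lambda_j\Bigr).
 \label{eq:step}
\end{align}
Here $\lambda_1,\ldots,\lambda_J$ are independent copies of $\lambda$, independent of the weights $w_j$.
\end{lemma}

\begin{proof}
Let $\lambda$ be $s_0$ times an eigenvalue of the random matrix
\[
 (A_1^{(k)})^{1/2}(N^{(k)})^{-1}(A_1^{(k)})^{1/2},
\]
where the index of the eigenvalue is uniform on $\{1,\ldots,m_k\}$ and independent of the matrix.
Since $N^{(k)}-I$ is positive semidefinite, $0\le\lambda\le\Lambda$.
Sylvester's identity applied to $N^{(k)}+xs_0A_1^{(k)}$ gives \eqref{eq:shift}.

By \eqref{eq:recursion}, $N^{(k+1)}=N+s_0VV^{\mathsf T}$, where $N$ is built as in \eqref{eq:coupling} from the $J$ independent copies of $N^{(k)}$.
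Apply \eqref{eq:tensor} with $u=s_0$, multiply by $\beta$, and take expectations.
The average over $i_1,\ldots,i_J$ selects the $J$ eigenvalue indices independently, and $\beta/J=h$.
This gives \eqref{eq:step}.
\end{proof}

\section{Evolution of the Laplace exponent}
\label{sec:evolution}

We compare the recursion with an exact linear semigroup.
Fix $s_0\ge0$.
For a bounded measurable function $F$ on $\R_+^n$, set
\[
 P_\alpha F(s)=\E F(s+\gamma_\alpha s_0e_1),\qquad\alpha\ge0.
\]
These operators are contractions for the supremum norm, and $P_\alpha P_{\alpha'}=P_{\alpha+\alpha'}$ by the addition rule for gamma variables.
Write $L_k(s)=\exp\{-\Psi_k(s_0,s)\}$, so that $0<L_k\le1$.

\subsection{The error in one step}

\begin{lemma}[Consistency]
\label{lem:consistency}
For every $k\ge0$,
\begin{equation}
 \sup_{s\in\R_+^n}|L_{k+1}(s)-P_hL_k(s)|\le h\,\eta(h),
 \label{eq:consistency}
\end{equation}
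where
\[
 \eta(h)=\frac h2(\beta+\beta^2)\Lambda^2
   +\beta\Lambda\int_0^\infty\Bigl|\frac{x^h}{\Gamma(1+h)}-1\Bigr|e^{-x}\dd x.
\]
In particular, $\eta$ does not depend on $k$, and $\eta(h)\to0$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Fix $s$, take $\lambda$ from Lemma~\ref{lem:increments}, and put $\ell(x)=\log(1+x\lambda)$.
Then $0\le\ell(x)\le\Lambda x$.
Define
\[
 \Phi(x)=e^{-\beta\E\ell(x)},\qquad
 \Phi_h(x)=\bigl(\E e^{-h\ell(x)}\bigr)^J=\E\exp\Bigl\{-x\sum_{j=1}^Jw_j\lambda_j\Bigr\}.
\]
Jensen's inequality gives $\Phi\le\Phi_h\le1$.
In the other direction,
\[
 \E e^{-h\ell(x)}\le1-h\E\ell(x)+\tfrac12h^2\Lambda^2x^2
 \le\exp\{-h\E\ell(x)+\tfrac12h^2\Lambda^2x^2\},
\]
so $\Phi\ge\Phi_h\exp\{-\frac12h\beta\Lambda^2x^2\}$.
Hence
\begin{equation}
 0\le1-\Phi(x)\le\beta\Lambda x,\qquad
 0\le\Phi_h(x)-\Phi(x)\le\tfrac12h\beta\Lambda^2x^2.
 \label{eq:phi-bounds}
\end{equation}

Set
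\[
 D=\int_0^\infty(1-\Phi(x))\frac{e^{-x}}x\dd x,\qquad
 D_h=\int_0^\infty(1-\Phi_h(x))\frac{e^{-x}}x\dd x.
\]
By \eqref{eq:phi-bounds}, $0\le D_h\le D\le\beta\Lambda$ and $D-D_h\le\frac12h\beta\Lambda^2$.
Frullani's formula $\log(1+y)=\int_0^\infty(1-e^{-xy})x^{-1}e^{-x}\dd x$ turns \eqref{eq:step} into $L_{k+1}(s)/L_k(s)=e^{-hD_h}$.
Therefore
\begin{equation}
 \Bigl|\frac{L_{k+1}(s)}{L_k(s)}-(1-hD)\Bigr|\le\frac{h^2}2(\beta+\beta^2)\Lambda^2.
 \label{eq:scheme-error}
\end{equation}

On the other hand, \eqref{eq:shift} says that $\Phi(x)=L_k(s+xs_0e_1)/L_k(s)$.
Integrating against the density of $\gamma_h$, we find
\[
 \frac{P_hL_k(s)}{L_k(s)}
 =1-h\int_0^\infty(1-\Phi(x))\frac{x^h}{\Gamma(1+h)}\frac{e^{-x}}x\dd x.
\]
By the first bound in \eqref{eq:phi-bounds}, this differs from $1-hD$ by at most $h$ times the second term of $\eta(h)$.
Combining this with \eqref{eq:scheme-error} and $L_k\le1$ proves \eqref{eq:consistency}.
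The limit of $\eta$ follows from dominated convergence.
\end{proof}

\subsection{Convergence and closure}

\begin{proposition}[Adjoining a gamma multiple]
\label{prop:gamma}
For every $\Psi\in\D_n$ and $\alpha>0$, the function \eqref{eq:target} belongs to $\D_{n+1}$.
\end{proposition}

\begin{proof}
Suppose first that $\Psi$ is elementary, and use the recursion above.
The semigroup property gives
\[
 L_k-P_{kh}L_0=\sum_{j=0}^{k-1}P_{(k-1-j)h}\,(L_{j+1}-P_hL_j).
\]
By Lemma~\ref{lem:consistency}, the right side has supremum norm at most $kh\,\eta(h)$.
Choose $k=\lfloor\alpha/h\rfloor$, and let $J\to\infty$.
Then $kh\to\alpha$, so $\gamma_{kh}$ converges in law to $\gamma_\alpha$.
Since $L_0=e^{-\Psi}$ is bounded and continuous, $L_k(s)\to P_\alpha L_0(s)$.
This holds for every $s_0$, and the recursion does not depend on $s_0$.
Thus \eqref{eq:target} is a pointwise limit of the functions \eqref{eq:psi-k}.
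It is continuous, so it belongs to $\D_{n+1}$ by Lemma~\ref{lem:cone}.

For general $\Psi\in\D_n$, choose elementary exponents converging to $\Psi$.
The corresponding functions \eqref{eq:target} converge pointwise by bounded convergence, and the limit is again continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
By Proposition~\ref{prop:gamma} and a permutation of coordinates, we may append to a vector in $\DGC_n$ the product of any one of its coordinates with a new independent gamma variable.
The resulting vector is in $\DGC_{n+1}$ and still contains the old coordinates.
The operation can therefore be repeated.

Suppose that every entry of $M$ is a finite sum of independent gamma variables.
For each summand $G$ of each entry $M_{il}$, append $GY_l$.
Then $MY$ is a linear image, with nonnegative coefficients, of the enlarged vector.
Lemma~\ref{lem:cone} gives $MY\in\DGC_r$.
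For general GGC entries, approximate each entry in law by such sums, keeping all of them independent of each other and of $Y$, and use stability under weak limits.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant vector $v$ is a determinantal gamma convolution by Lemma~\ref{lem:cone}.
Applying Theorem~\ref{thm:closure} $k$ times gives $Y\in\DGC_n$.

Fix $\varepsilon>0$, and take the approximation in Lemma~\ref{lem:tilt}.
Substituting $\xi=T^{\mathsf T}(x,y)$ in \eqref{eq:tilt} shows that the characteristic function of $TY^\varepsilon$ is a pointwise limit of functions
\[
 \det\bigl(I-i(xA+yB)\bigr)^{-c}
\]
with $A,B$ symmetric and $c>0$.
By Lemma~\ref{lem:two-matrices}, each of them is an infinitely divisible characteristic function.
Hence $TY^\varepsilon$ is infinitely divisible.
As $\varepsilon\downarrow0$, it converges in law to $TY$, which is therefore infinitely divisible too.

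The pair $(X_0X_1,X_0X_2)$ is the case $v=1$, $M_1=(X_0)$, $M_2=(X_1,X_2)^{\mathsf T}$.
The choice $M_2=(1,X_1,X_2)^{\mathsf T}$ produces the triple $(X_0,X_0X_1,X_0X_2)$, which need not be infinitely divisible by Proposition~\ref{prop:three}.
\end{proof}

\begin{remark}
The proof applies to every $Y\in\DGC_n$.
Thus $v$ may be replaced by any independent determinantal gamma convolution, such as the vector of squares of a centered Gaussian vector.
In particular, $\DGC_2$ is a class of infinitely divisible laws, its marginals are exactly the GGCs, and it is closed under independent sums and under multiplication by $2\times2$ matrices of independent GGCs.
\end{remark}

\begin{remark}
If $T$ has nonnegative entries, which is all that Theorem~\ref{thm:lognormal} requires, Stahl's theorem can replace \eqref{eq:heinavaara}.
In the form given by Lieb and Seiringer \cite{LiebSeiringer2004}, it states that $\tr(u_1A+u_2B)^k$ has nonnegative coefficients for positive semidefinite $A,B$.
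For an elementary exponent in two variables, put $N=I+s_1A_1+s_2A_2$ and $H_l=N^{-1/2}A_lN^{-1/2}$.
Then, for small $u$,
\[
 \Psi(s)-\Psi(s-u)=c\sum_{k\ge1}\frac1k\tr(u_1H_1+u_2H_2)^k.
\]
It follows that $e^{-t\Psi}$ is completely monotone on the quadrant for every $t>0$, and so it is a Laplace transform.
\end{remark}

\section{The bivariate lognormal law}
\label{sec:lognormal}

Sufficiency in Theorem~\ref{thm:lognormal} is a direct application of Theorem~\ref{thm:main}.
For necessity we pass to a small-noise limit, and show that its domain of convergence would not be convex.

\begin{proof}[Proof of Theorem~\ref{thm:lognormal}]
The means only rescale the two coordinates, so we take $Z$ centered.

\medskip\noindent\emph{Sufficiency.}
Under \eqref{eq:covariance-condition}, we can write $Z_1=U_0+U_1$ and $Z_2=U_0+U_2$, with independent centered Gaussian variables of variances $C_{12}$, $C_{11}-C_{12}$ and $C_{22}-C_{12}$.
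The variables $X_j=e^{tU_j}$ are GGCs by Thorin's theorem \cite{Thorin1977b}, and $(e^{tZ_1},e^{tZ_2})=(X_0X_1,X_0X_2)$.
Theorem~\ref{thm:main} applies.

\medskip\noindent\emph{Negative correlation.}
By \eqref{eq:levy}, the coordinates of a square-integrable infinitely divisible vector in $\R_+^2$ have covariance $\int x_1x_2\,\nu(\dd x)\ge0$.
The covariance of $e^{tZ_1}$ and $e^{tZ_2}$ has the sign of $C_{12}$.
Hence infinite divisibility fails for every $t>0$ when $C_{12}<0$.
If $C_{11}=C_{22}$, the upper bound in \eqref{eq:covariance-condition} is automatic, so the last assertion of the theorem is proved.

\medskip\noindent\emph{The small-noise limit.}
By symmetry, it remains to exclude the case $C_{12}>C_{11}$.
In this case $C_{11}>0$, and we put
\[
 \rho=C_{12}/C_{11}>1,\qquad \sigma^2=C_{22}-\rho C_{12}\ge0.
\]
Suppose that $(e^{tZ_1},e^{tZ_2})$ is infinitely divisible along a sequence $t\downarrow0$, and call its exponent $\Psi_t$.
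Then $t^2\Psi_t(s/t^2)$ is also the exponent of an infinitely divisible law.
By Laplace's method, it converges to
\[
 \Theta(s)=\min_{\zeta\in\R^2}\Bigl\{\tfrac12|\zeta|^2+\sum_{j=1}^2s_j\exp\bigl((C^{1/2}\zeta)_j\bigr)\Bigr\}.
\]
Since $0\le\Theta(s)\le s_1+s_2$, the continuity theorem shows that $\Theta$ has the form \eqref{eq:levy}.
The function being minimized is strongly convex.
At its minimizer, $u_j=\partial_j\Theta(s)$ equals $\exp((C^{1/2}\zeta)_j)$, and the stationarity equations read
\begin{equation}
 \log u_i=-C_{i1}s_1u_1-C_{i2}s_2u_2,\qquad i=1,2.
 \label{eq:stationary}
\end{equation}
Differentiating \eqref{eq:levy} also gives
\begin{equation}
 u_2(s)=d_2+\int x_2e^{-s\cdot x}\,\nu(\dd x),\qquad s_1\ge0,\ s_2>0.
 \label{eq:u2}
\end{equation}
Let $\mathcal O$ be the set of $s\in\R^2$ for which this integral is finite.
It is convex by H\"older's inequality.
It contains the origin, by monotone convergence and the bound $u_2\le1$ from \eqref{eq:stationary}.

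\medskip\noindent\emph{The domain of convergence.}
Fix $s_1\ge0$.
For $y\in\R$, let $p(y)>0$ solve $\log p+C_{11}s_1p=C_{12}y$, and put $R(y)=p(y)^\rho e^{\sigma^2y}$.
Both functions are real analytic.
With $y=-s_2u_2$, the first equation in \eqref{eq:stationary} says that $u_1=p(y)$, and the second becomes
\begin{equation}
 u_2=R(-s_2u_2).
 \label{eq:implicit}
\end{equation}
Moreover,
\[
 0<(\log R)'(y)=\sigma^2+\frac{\rho C_{12}}{1+C_{11}s_1p(y)}\le C_{22}.
\]
Thus $y\mapsto y/R(y)$ has positive derivative on $(-\infty,1/C_{22})$.
It maps this interval onto $(-\infty,r(s_1))$, where
\[
 r(s_1)\ge\frac1{eC_{22}\,p(0)^\rho}.
\]
Equation \eqref{eq:implicit} is the relation $y/R(y)=-s_2$.
Inverting it shows that $u_2(s_1,\cdot)$ extends real analytically to $(-r(s_1),\infty)$.
The abscissa of convergence of the Laplace transform of a positive measure is a singular point \cite[Chapter~II, Theorem~5b]{Widder1941}.
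Hence $(s_1,s_2)\in\mathcal O$ whenever $s_2>-r(s_1)$.

For large $s_1$ we have $p(0)\le(\log s_1)/(C_{11}s_1)$.
As $\rho>1$, this gives $r(s_1)/s_1\to\infty$.
The segments joining the origin to the points $(s_1,-r(s_1)/2)$ therefore cross the line $\{s_1=1\}$ arbitrarily low.
By convexity, $\mathcal O$ contains that entire line.

Now take $s_1=1$.
Formula \eqref{eq:u2} defines a positive real analytic function of $s_2\in\R$, and \eqref{eq:implicit} holds for all $s_2$ by analytic continuation.
It follows that every positive number is of the form $y/R(y)$ with $y>0$.
But $p(y)\sim\rho y$ as $y\to\infty$, so $y/R(y)$ is bounded on $(0,\infty)$.
This contradiction shows that $(e^{tZ_1},e^{tZ_2})$ is not infinitely divisible for any sufficiently small $t$.
\end{proof}

\section{Powers of dependent variables}
\label{sec:powers}

A linear combination of independent stable variables with coefficients $Y_l$ depends in law only on $\sum_lY_l^q$.
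We use this to read off the power sum from a law in $\mathcal T(\R)$.
For $q=2$ the last step is the classical correspondence between symmetric laws in $\mathcal T(\R)$ and Gaussian variance mixtures \cite[Chapter~7]{Bondesson1992}.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The failure for $q>2$ is Proposition~\ref{prop:exponent}, and the case $q=1$ is contained in Lemma~\ref{lem:cone}.
Let $1<q\le2$ and $V=\sum_lY_l^q$.
We may assume that $V$ is not almost surely zero.

Let $\sigma_1,\ldots,\sigma_n$ be independent stable variables, independent of $Y$, with $\E e^{-z\sigma_l}=e^{z^q}$ for $\operatorname{Re}z\ge0$.
Their law is a weak limit of finite sums of independent variables of the form $(\gamma_\alpha-\alpha)/b$.
For $q=2$ this is the central limit theorem.
For $q<2$ it follows by discretizing the identity
\[
 z^q=c_q\int_0^\infty\{z/b-\log(1+z/b)\}\,b^{q-1}\dd b,\qquad c_q>0,
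\]
which holds by scaling.
If the $\sigma_l$ are replaced by such finite sums, then $S=\sum_l\sigma_lY_l$ is a real linear combination of the coordinates of a determinantal gamma convolution, by Proposition~\ref{prop:gamma}.
Lemma~\ref{lem:tilt} and weak closure show that $S$ has a law in $\mathcal T(\R)$, also for the stable variables.
Take $K$ as in \eqref{eq:thorin-line}.
Conditioning on $Y$ gives
\begin{equation}
 e^{K(i\xi)}=\E\exp\{(i\xi)^qV\},\qquad\xi>0.
 \label{eq:stable-mixture}
\end{equation}

On the sector $-\pi<\arg g<(q-1)\pi$, put
\[
 z(g)=|g|^{1/q}e^{i(\pi+\arg g)/q}\in\C^+,\qquad
 N(g)=-\tfrac1q\,z(g)K'(z(g)).
\]
Then $z(g)^q=-g$.
The imaginary axis in \eqref{eq:stable-mixture} corresponds to the ray $\arg g=-\pi+q\pi/2$, which lies in the open right half-plane.
By analytic continuation, $e^{K(z(g))}=\E e^{-gV}$ for $g>0$.
Differentiating, we obtain
\[
 N(g)=g\Psi_V'(g)>0,\qquad g>0.
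\]
Thus $zK'(z)$ is negative on the ray $\arg z=\pi/q$.
In particular $K'$ is not a real constant, so it takes its values in $\C^+$.

Consider the bounded harmonic function $\vartheta(z)=\arg z+\arg K'(z)$ on the sector $0<\arg z<\pi/q$.
Its values lie in $(0,2\pi)$.
On the ray $\arg z=\pi/q$ it equals $\pi$, and its upper limit at each point of the positive axis is at most $\pi$.
The maximum principle for bounded harmonic functions, which allows the two exceptional boundary points $0$ and $\infty$, gives $\vartheta\le\pi$.
Hence $\operatorname{Im}(zK'(z))\ge0$ on this sector, which means that $\operatorname{Im}N\le0$ on the lower half-plane.
By reflection, $g\Psi_V'(g)$ extends to $\C\setminus(-\infty,0]$ with nonnegative imaginary part on $\C^+$.
Therefore $\Psi_V'$ is a Stieltjes function, and $V$ is a GGC.
\end{proof}

\appendix
\section{Sharpness}
\label{sec:sharpness}

We give the examples that limit the dimension in Theorem~\ref{thm:main} and the exponent in Theorem~\ref{thm:powers}.

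\subsection{The dimension}

The bivariate Thorin class on $\R_+^2$ consists of the laws with exponents
\begin{equation}
 d\cdot s+\int_{\R_+^2}\log(1+a_1s_1+a_2s_2)\,U(\dd a),
 \label{eq:bivariate-thorin}
\end{equation}
where $U$ is a positive measure.
The same example shows that this class is too small for Theorem~\ref{thm:closure}.

\begin{proposition}
\label{prop:three}
Let $X_0,X_1,X_2$ be independent unit-rate gamma variables with shapes $5,1,1$.
Then $(X_0,X_0X_1,X_0X_2)$ is not infinitely divisible, and the exponent of $(X_0X_1,X_0X_2)$ is not of the form \eqref{eq:bivariate-thorin}.
\end{proposition}

\begin{proof}
The exponent of the triple satisfies
\[
 e^{-\Psi(s_0,s_1,s_2)}=\E\frac{e^{-s_0X_0}}{(1+s_1X_0)(1+s_2X_0)}.
\]
Put $\kappa=-\partial_1\partial_2\Psi$ for $s_1,s_2>0$.
Differentiation, together with $x/(1+sx)=s^{-1}-s^{-2}(x+s^{-1})^{-1}$, gives
\[
 s^4\kappa(s_0,s,s)=\operatorname{Var}\frac1{X+s^{-1}},
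\]
where $X$ has density proportional to $x^4e^{-(1+s_0)x}(x+s^{-1})^{-2}$.
As $s\to\infty$, dominated convergence shows that the variance tends to that of $(1+s_0)/\gamma_3$.
This limit is $(1+s_0)^2/4$, a strictly increasing function of $s_0$.
Consequently $\kappa(1,s,s)>\kappa(0,s,s)$ for large $s$.

If the triple were infinitely divisible, \eqref{eq:levy} would give $\kappa=\int x_1x_2e^{-s_0x_0-s_1x_1-s_2x_2}\,\nu(\dd x)$.
This is nonincreasing in $s_0$, a contradiction.
For the second assertion, rescaling $X_0$ gives
\[
 \Psi(s_0,s_1,s_2)=5\log(1+s_0)+\Psi\Bigl(0,\frac{s_1}{1+s_0},\frac{s_2}{1+s_0}\Bigr).
\]
Under \eqref{eq:bivariate-thorin} we would have $\kappa=\int a_1a_2(1+s_0+a_1s_1+a_2s_2)^{-2}U(\dd a)$, which is again nonincreasing in $s_0$.
\end{proof}

\subsection{The exponent}

\begin{proposition}
\label{prop:exponent}
For every $q>2$ there is $Y\in\DGC_2$ such that $Y_1^q+Y_2^q$ is not a GGC.
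\end{proposition}

\begin{proof}
Suppose that no such $Y$ exists.
Let $X$ be a gamma variable of arbitrary shape and rate.
The vector
\[
 Y=\bigl(q^{-1/q}X,\ (q\varepsilon)^{-1/q}(1+\varepsilon X)\bigr)
\]
belongs to $\DGC_2$ by Lemma~\ref{lem:cone}.
Subtracting $(q\varepsilon)^{-1}$ from $Y_1^q+Y_2^q$ and letting $\varepsilon\downarrow0$, we find that $f(X)$ is a GGC, where $f(x)=x+x^q/q$.

Take the shape equal to $k$, evaluate $\Psi_{f(X)}'$ at $kg$, and let the rate tend to zero.
This shows that
\[
 g\longmapsto
 \frac{\int_0^\infty f(x)x^{k-1}e^{-kgf(x)}\dd x}{\int_0^\infty x^{k-1}e^{-kgf(x)}\dd x}
\]
is a Stieltjes function.
For $w>0$, let $x(w)>0$ solve $x+x^q=w$.
The strictly convex function $gf(x)-\log x$ is minimized at $x(1/g)$.
Letting $k\to\infty$, Laplace's method shows that $g\mapsto f(x(1/g))$ is a Stieltjes function.
Since $f(x(w))=w/q+(1-1/q)x(w)$, the function $x(w)$ extends holomorphically to $\C\setminus(-\infty,0]$.

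By the implicit function theorem, there is a holomorphic function $b$ near zero, real on the real axis, with $b(0)=1$ and $b(z)+zb(z)^q=1$.
We have $x(w)=wb(w^{q-1})$ for small positive $w$, and hence on a small slit disk.
The angle $\theta=\pi/(q-1)$ is less than $\pi$, so
\[
 u(r)=e^{-i\theta}x(re^{i\theta})
\]
is real analytic on $(0,\infty)$.
For small $r$ it equals $rb(-r^{q-1})$, which is positive and satisfies $u-u^q=r$.
Let $r_*$ be the maximum of $u-u^q$ over $u>0$.
By analyticity, $u(r)$ coincides on $(0,r_*)$ with the inverse of the increasing branch of $u\mapsto u-u^q$.
The derivative of this inverse is unbounded as $r\uparrow r_*$, which contradicts analyticity at $r_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS2006}
O.~E. Barndorff-Nielsen, M.~Maejima, and K.~Sato.
Some classes of multivariate infinitely divisible distributions admitting stochastic integral representations.
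\emph{Bernoulli} 12 (2006), 1--33.

\bibitem{BPR2020}
A.~Basse-O'Connor, J.~Pedersen, and V.~Rohde.
On infinite divisibility of a class of two-dimensional vectors in the second Wiener chaos.
\emph{Mod. Stoch. Theory Appl.} 7 (2020), 267--289.

\bibitem{Bondesson1992}
L.~Bondesson.
\emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}.
Lecture Notes in Statistics 76, Springer, 1992.

\bibitem{Bondesson2009}
L.~Bondesson.
On univariate and bivariate generalized gamma convolutions.
\emph{J. Statist. Plann. Inference} 139 (2009), 3759--3765.

\bibitem{Bondesson2015}
L.~Bondesson.
A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables.
\emph{J. Theoret. Probab.} 28 (2015), 1063--1081.

\bibitem{Heinavaara2025}
O.~Hein\"avaara.
Tracial joint spectral measures.
\emph{Invent. Math.} 239 (2025); arXiv:2310.03227.

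\bibitem{IZ2002}
H.~Ishwaran and M.~Zarepour.
Exact and approximate sum representations for the Dirichlet process.
\emph{Canad. J. Statist.} 30 (2002), 269--283.

\bibitem{Kloster2026}
T.~K. Kloster.
A characterization and closure property of Thorin's class.
arXiv:2611.01058, 2026.

\bibitem{LiebSeiringer2004}
E.~H. Lieb and R.~Seiringer.
Equivalent forms of the Bessis--Moussa--Villani conjecture.
\emph{J. Statist. Phys.} 115 (2004), 185--190.

\bibitem{MP1967}
V.~A. Marchenko and L.~A. Pastur.
Distribution of eigenvalues for some sets of random matrices.
\emph{Math. USSR-Sb.} 1 (1967), 457--483.

\bibitem{Mardia1962}
K.~V. Mardia.
Multivariate Pareto distributions.
\emph{Ann. Math. Statist.} 33 (1962), 1008--1015.

\bibitem{Sato1999}
K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, 1999.

\bibitem{SSV2010}
R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek.
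\emph{Bernstein Functions: Theory and Applications}.
De Gruyter, 2010.

\bibitem{Sjodin2026}
T.~Sj\"odin.
The power problem for generalized gamma convolutions (GGC) and related questions.
arXiv:2601.04038, 2026.

\bibitem{Stahl2013}
H.~R. Stahl.
Proof of the BMV conjecture.
\emph{Acta Math.} 211 (2013), 255--290.

\bibitem{Thorin1977a}
O.~Thorin.
On the infinite divisibility of the Pareto distribution.
\emph{Scand. Actuar. J.} (1977), 31--40.

\bibitem{Thorin1977b}
O.~Thorin.
On the infinite divisibility of the lognormal distribution.
\emph{Scand. Actuar. J.} (1977), 121--148.

\bibitem{Thorin1978}
O.~Thorin.
An extension of the notion of a generalized $\Gamma$-convolution.
\emph{Scand. Actuar. J.} (1978), 141--149.

\bibitem{WangYin2026}
M.~Wang and S.~Yin.
Powers of generalized gamma convolutions.
arXiv:2609.26558, 2026.

\bibitem{Widder1941}
D.~V. Widder.
\emph{The Laplace Transform}.
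Princeton University Press, 1941.

\end{thebibliography}
\end{document}
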